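\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cals}{\mathcal{S}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{ass}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}

\title{The spike train of a stochastic Hodgkin--Huxley neuron\\ determines its input signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conductance based neurons whose only source of noise is a dendritic input of Ornstein--Uhlenbeck type carrying a deterministic signal. Only the spike times are observed. We prove that at every noise level, one infinite spike train determines a periodic signal up to an additive constant, which has no effect on the neuron.

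The signal is recovered by an explicit formula, from the frequency of early spikes after long bursts. The voltage gated channels do not enter this formula. Hence the ratio of signal to noise amplitude can be read off the spike train even if these channels are unknown. The results apply to the stochastic Hodgkin--Huxley model of H\"opfner, L\"ocherbach and Thieullen, with spikes defined either through the gating variables or through threshold crossings of the voltage.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let a neuron with membrane potential $v$, gating variables $y=(y^1,\ldots,y^d)\in[0,1]^d$ and dendritic input $\xi$ evolve according to
\begin{equation}\label{sde}
\left\{\begin{array}{lll}
dv_t &=& d\xi_t-F(v_t,y_t)\,dt\\
dy^j_t &=& [\,\al_j(v_t)(1-y^j_t)-\beta_j(v_t)\,y^j_t\,]\,dt\,,\qquad 1\le j\le d\\
d\xi_t &=& (S(t)-\xi_t)\,dt+\si\,dW_t\,.
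\end{array}\right.
\end{equation}
Here $W$ is a one-dimensional Brownian motion, $S$ is a deterministic signal, and
\begin{equation}\label{current}
F(v,y)\;=\;g\,(v-E_0)+\sum_i G_i(y)\,(v-E_i)
\end{equation}
is the sum of a leak current and of finitely many voltage gated currents.

For the Hodgkin--Huxley coefficients and periodic $S$, H\"opfner, L\"ocherbach and Thieullen \cite{HLT}, continuing \cite{OU}, proved that (\ref{sde}) is positive Harris recurrent. They deduced a Glivenko--Cantelli theorem for the interspike intervals. A long spike train thus reveals its own statistics. But the spike train is all that the neuron passes on, and the basic question of neural coding \cite{Rieke} is whether it reveals $S$. The difficulty is that the spike times are hitting times of a hidden, nonlinear and strongly degenerate diffusion. They do not form a renewal process, and no formula for their law is known.

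We show that the answer is yes, for every $\si>0$ and without any parametric or smallness assumption on the signal. Two periodic signals whose difference is not constant produce spike trains with mutually singular laws. More is true: the spike train determines $g$ and, up to a constant, $S/\si$, whatever the voltage gated channels are (Theorem \ref{theo:1}). This rests on a decoding formula (Theorem \ref{theo:2}), which can be evaluated along a single spike train (Theorem \ref{theo:4}). The model of \cite{HLT} is treated in Theorem \ref{theo:3}. The detection rule of \cite{HLT} contains a dead time $\delta>0$. Our identification is exact for $\delta=0$, and holds to any prescribed accuracy for small $\delta>0$.

Earlier statistical work on (\ref{sde}) assumes that the whole trajectory of the membrane potential is observed. Then $y$ and $\xi$ can be reconstructed from the initial state and the likelihood is explicit, see Holbach \cite{Hol} and H\"opfner \cite{H21}. For the spiking behaviour under a constant signal see \cite{H23}. Inference from spike times alone is well developed for one-dimensional integrate-and-fire models, see \cite{IDL} and the references there, and is related to the inverse first passage problem \cite{CCCS,EJ}. For Hodgkin--Huxley neurons, Lazar \cite{Lazar} recovers band limited stimuli through a reduction to integrate-and-fire type neurons, and \cite{MKE} estimates parameters from spikes numerically. We know of no earlier identifiability theorem for the spike train of a noisy conductance based neuron.

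The idea is to condition on a spike pattern which fixes the hidden state. A long burst of very rapid spikes acts as a voltage clamp. Holding the voltage forces $\xi$ to grow linearly, a fact already used in the control construction of \cite{HLT}. When the burst ends, $\xi$ relaxes and hyperpolarizes the neuron so strongly that all voltage gated channels close. For a while the neuron is then a linear Gaussian system, and the probability of an early spike depends on $S$ only through the mean of this system. Reading a mean off a Gaussian exceedance probability is a familiar device for simple threshold detectors \cite{GWW}, and underlies the escape rate approximations of \cite{PG}. The point here is that it becomes asymptotically exact for (\ref{sde}).

The paper is organized as follows. Assumptions and results are stated in Section \ref{sec:results}, and Section \ref{sec:tools} collects some tools. Sections \ref{sec:burst} and \ref{sec:after} deal with the burst and with the first spike after it; neither depends on the other. Section \ref{sec:proofs} puts the pieces together.

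%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setting and assumptions}

The assumptions are modelled on the following example.

\begin{ex}\label{ex:1}
In the model OU-HH of \cite{HLT}, which we consider for arbitrary $\si>0$, one has $y=(n,m,h)$,
$$
F(v,n,m,h)=36\,n^4(v+12)+120\,m^3h\,(v-120)+0.3\,(v-10.6)\,,
$$
and the rates are those of \cite{Izh}:
\begin{equation}\label{rates}
\begin{array}{lll}
\al_n(v)=\dfrac{0.01\,(10-v)}{e^{(10-v)/10}-1}\,, &\quad \al_m(v)=\dfrac{0.1\,(25-v)}{e^{(25-v)/10}-1}\,, &\quad \al_h(v)=0.07\,e^{-v/20}\,,\\[4mm]
\beta_n(v)=0.125\,e^{-v/80}\,, &\quad \beta_m(v)=4\,e^{-v/18}\,, &\quad \beta_h(v)=\dfrac1{e^{(30-v)/10}+1}\,.
\end{array}
\end{equation}
At very negative voltages $y$ moves quickly to $(0,0,1)$, where only the leak current is left.
\end{ex}

\begin{ass}\label{ass:1}
a) We have $\si>0$ and $0<g<1$. The $G_i$ are nonnegative and Lipschitz on $[0,1]^d$. The rates $\al_j,\beta_j$ are positive and locally Lipschitz, and $\al_j+\beta_j\ge\rho$ for some $\rho>0$.\\
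b) All $G_i$ vanish at some corner $y^-\in\{0,1\}^d$, and there is a constant $C_0$ with the following property. For every $j$, the rate which drives $y^j$ towards $y^-$ is at least $e^{-v/C_0}$ for $v\le-C_0$, and the opposite rate is at most $C_0(1+\max(v,0))$ for all $v$.
\end{ass}

Write $\cals_M$ for the class of functions $S:\R\to[-M,M]$ whose variation on every interval of length $1$ is at most $M$. A {\em signal} is an element of some $\cals_M$. Since $F$ grows linearly in $v$, system (\ref{sde}) has a unique global solution in $\R\times[0,1]^d\times\R$. We put $y^j_\infty=\al_j/(\al_j+\beta_j)$.

\begin{defin}\label{def:1}
Fix a dead time $\delta\ge0$. The {\em voltage rule} with levels $a<b$ defines spike times $\tau_k$ by $\tau_0'=0$ and
$$
\tau_k=\inf\{t>\tau_{k-1}':v_t\ge b\}\,,\qquad \tau_k'=\inf\{t>\tau_k+\delta:v_t\le a\}\,.
$$
The {\em gating rule} applies to neurons with $y=(n,m,h)$ and rates (\ref{rates}). For $\delta>0$ it is the rule of \cite{HLT}: replace $v_t\ge b$ by $m_t>h_t$, and $v_t\le a$ by $m_t<h_t$. For $\delta=0$ the spike times are the left endpoints of the connected components of $\{t:m_t>h_t\}$.
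\end{defin}

The {\em spike train} is the random set of spike times. The times $\tau_k'$ are not observed.

With each rule we associate a current $c$. For the voltage rule let $\bar\al_j,\bar\beta_j$ be the averages of $\al_j,\beta_j$ over $[a,b]$, and put
$$
\bar y^j=\frac{\bar\al_j}{\bar\al_j+\bar\beta_j}\,,\qquad c=F\Big(\frac{a+b}2,\bar y\Big)\,.
$$
For the gating rule, note that $m_\infty$ increases from $0$ to $1$ and $h_\infty$ decreases from $1$ to $0$. Let $v^*$ be the point where they agree and $\mu^*$ their common value, and put $c=F(v^*,y_\infty(v^*))$.

\begin{ass}\label{ass:2}
The current $c$ is outward, that is, $c>0$.
\end{ass}

\subsection{Main results}

Suppose for a moment that all voltage gated channels are closed. Then $v$ is Gaussian. In the long run it has mean $E_0+r^S(t)$ and variance $\bs^2$, where
\begin{equation}\label{response}
r^S(t)=\int_0^\infty K(s)\,S(t-s)\,ds\,,\qquad K(s)=\frac{e^{-s}-g\,e^{-gs}}{1-g}\,,\qquad \bs^2=\si^2\int_0^\infty K^2=\frac{\si^2}{2+2g}\,.
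\end{equation}
We have $\int_0^\infty K=0$, and $r=r^S$ solves
\begin{equation}\label{inversion}
r''+(1+g)\,r'+g\,r\;=\;S'
\end{equation}
in the sense of distributions. So $r^S$ determines $S$ up to an additive constant.

\begin{theo}\label{theo:1}
Consider two neurons which satisfy Assumptions \ref{ass:1} and \ref{ass:2}, with arbitrary starting points, and mark all data of the second one by a tilde. Let both be read by a voltage rule, or both by the gating rule. Suppose that $g\ne\wt g$, or that $r^S(t)/\bs-r^{\wt S}(t)/\wt{\bs}$ has no limit as $t\to\infty$. Then the laws of the two spike trains are mutually singular, for $\delta=0$ and for all sufficiently small $\delta>0$.

If $S$ and $\wt S$ are periodic, possibly with different periods, this conclusion holds unless $g=\wt g$ and $S/\si-\wt S/\wt\si$ is almost everywhere constant.
\end{theo}

The two neurons may have different channels and different levels $a,b$. The additive constant cannot be identified: adding the same constant to $S$ and to $\xi_0$ does not change $(v,y)$.

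The decoding formula uses the following spike patterns.

\begin{defin}\label{def:2}
For a large integer $D$, the {\em burst} $B_D(t_0)$ ending at time $t_0$ is the following event.\\
Gating rule: if $[t_0-D,t_0]$ is cut into $\lceil D^{5/2}\rceil$ intervals of equal length, the interior of each of them contains a spike.\\
Voltage rule: the first spike after $t_0-D-1/D$ occurs before $t_0-D$, and each of the next $D^5$ interspike intervals has length between $D^{-4}-D^{-6}$ and $D^{-4}$.
\end{defin}

We say that the process has a {\em remote start} for $B_D(t_0)$ if it starts from a point $(v,y,\xi)$ at a time
$$
s\;\le\;t_0-2D-g^{-1}\log(1+|v|+|\xi|)\,,
$$
with the detection rule in any of its states. For $L>0$ put $u=g^{-1}\log(D/L)$ and
$$
B(t)=B_D(t-u)\,,\qquad H(t)=\{\mbox{there is a spike in }(t-u/2,\,t)\}\,,\qquad p^S(t)=P\big(H(t)\mid B(t)\big)\,.
$$
Finally let $Z(p)=-\sqrt{-2\log p\,}$, the leading term of the Gaussian quantile function at $0$.

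\begin{theo}\label{theo:2}
Grant Assumptions \ref{ass:1} and \ref{ass:2}, and fix $M,\eta>0$. There is $L_0$, and for every $L\ge L_0$ there is $D_0$, such that
\begin{equation}\label{decoding}
\left|\,Z\big(p^{\wt S}(\wt t\,)\big)-Z\big(p^S(t)\big)\;-\;\frac{r^{\wt S}(\wt t\,)-r^S(t)}{\bs}\,\right|\;\le\;\eta
\end{equation}
for all $D\ge D_0$, $\;0\le\delta\le D^{-5}$, $\;S,\wt S\in\cals_M$, $\;t,\wt t\in\R$, and all remote starts of the two processes.
\end{theo}

For $\wt S=S$, formula (\ref{decoding}) expresses the increments of $r^S/\bs$ through probabilities of spike patterns.

\subsection{Application to the stochastic Hodgkin--Huxley model}

\begin{prop}\label{prop:1}
OU-HH satisfies Assumption \ref{ass:1}. It satisfies Assumption \ref{ass:2} for the gating rule, and for the voltage rule whenever $30\le a<b$.
\end{prop}

Voltages are measured from rest, and action potentials reach about $100$, so the usual detection levels are covered. Theorem \ref{theo:1} now gives:

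\begin{theo}\label{theo:3}
Consider OU-HH with any $\si>0$ and one of the rules of Proposition \ref{prop:1}. If two periodic signals do not differ by a constant almost everywhere, their spike trains have mutually singular laws. This holds for all starting points, for $\delta=0$ and for all sufficiently small $\delta>0$.
\end{theo}

\subsection{Limit theorems: decoding a single spike train}

Let $S$ be $T$-periodic. Define the empirical frequencies
$$
\wh p_N(t)\;=\;\frac{\#\{1\le k\le N:\;B(t+kT)\mbox{ and }H(t+kT)\mbox{ occur}\}}{\#\{1\le k\le N:\;B(t+kT)\mbox{ occurs}\}}\,.
$$
Besides the spike train they depend only on $T$, $g$ and on the integers $D$ and $L$.

\begin{theo}\label{theo:4}
Grant Assumptions \ref{ass:1} and \ref{ass:2} and let $\delta=0$. For every starting point and every $t$, almost surely
$$
\lim_{L\to\infty}\;\limsup_{D\to\infty}\;\limsup_{N\to\infty}\;\left|\,Z(\wh p_N(t))-Z(\wh p_N(0))-\frac{r^S(t)-r^S(0)}{\bs}\,\right|\;=\;0\,.
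$$
Moreover, given $M$ and $\eta>0$, one can fix $L$ and $D$ such that the inner $\limsup$ is almost surely at most $\eta$, for every $T$-periodic $S\in\cals_M$ and every dead time $\delta\le D^{-5}$.
\end{theo}

Using all rational $t$ and (\ref{inversion}), we see that $S/\si$ modulo constants is almost surely a function of the spike train. This function does not depend on $\si$, on the $G_i$ or on the $E_i$.

Long bursts are extremely rare. Theorem \ref{theo:4} is therefore a statement about the information contained in the spike train, and we claim no useful rate of convergence. We leave open exact identification for a fixed dead time $\delta>0$, as well as the case of Cox--Ingersoll--Ross input considered in \cite{HLT}. The proofs use neither a H\"ormander condition nor Harris recurrence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaussian bounds. Control of the membrane potential}\label{sec:tools}
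%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on Assumptions \ref{ass:1} and \ref{ass:2} hold and $S\in\cals_M$. Constants $C$ and symbols $O(\cdot)$ depend only on the neuron, on the levels $a,b$ and on $M$. All estimates are uniform in $S$, in $\delta\le D^{-5}$ and in the admissible starting points. Since $\cals_M$ is shift invariant, we are free to choose the origin of time.

The variable $q=\xi-v$ satisfies
\begin{equation}\label{charge}
\frac{dq}{dt}\;=\;F(v,y)\;=\;G(y)\,(\xi-q)+O(1)\,,\qquad G:=g+\sum_iG_i\;\in\;[g,C]\,.
\end{equation}

\begin{lem}\label{lem:1}
Let the start be remote for $B_D(D)$. Then for all $R>0$
$$
P\Big(\sup_{[-D,D]}(|v|+|\xi|)\ge R\Big)\le CD\,e^{-R^2/C}\,,\qquad P\Big(\int_0^D(v^2+\xi^2)\,dt\ge R\Big)\le e^{CD-R/C}\,.
$$
For fixed $R$ and $D\to\infty$,
\begin{equation}\label{ld}
P\Big(\int_0^D\xi^2\,dt\ge R\,D^3\Big)\;\le\;\exp\Big(-\frac{R\,D^3}{2\si^2}+o(D^3)\Big)\,.
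\end{equation}
\end{lem}

\begin{proof}
Let $\omega_j$ be the oscillation of a two-sided version of $W$ on $[j-1,j]$. Variation of constants, first for $\xi$ and then in (\ref{charge}), gives for $t\ge s$
\begin{equation}\label{apriori}
|v_t|+|\xi_t|\;\le\;C\Big(1+e^{-g(t-s)}(|v_s|+|\xi_s|)+\sum_{j\le t+1}e^{-g(t-j)}\omega_j\Big)\,.
\end{equation}
The $\omega_j$ are i.i.d.\ with Gaussian tails, and the first two bounds follow.

On $[0,D]$ the process $\xi$ is Gaussian with bounded mean. Its covariance operator in $L^2(0,D)$ has norm at most $\si^2$ and trace at most $\si^2D/2$. Hence $E\exp(\lambda\int_0^D(\xi-E\xi)^2)\le e^{C_\lambda D}$ for every $\lambda<1/(2\si^2)$, which implies (\ref{ld}).
\end{proof}

Replacing $dW$ by $dW+\theta\,dt$ in (\ref{sde}) gives a controlled system. We can prescribe any drift $f$ for the membrane potential, $dv=f\,dt+\si\,dW$, by choosing
\begin{equation}\label{control}
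\si\,\theta\;=\;f+F(v,y)+\xi-S\,.
\end{equation}
We call $\int\theta^2dt$ the {\em cost} of the control.

\begin{lem}\label{lem:2}
Suppose that for some adapted control, with probability at least $1/2$, the cost is at most $R$ and the controlled path belongs to a set $\Gamma$. Then the uncontrolled path belongs to $\Gamma$ with probability at least $\frac14\exp(-R/2-2\sqrt R)$.
\end{lem}

\begin{proof}
Stop the control when its cost reaches $R$. Then $|\int\theta\,dW|\le2\sqrt R$ with probability at least $3/4$. Now apply Girsanov's theorem.
\end{proof}

\begin{lem}\label{lem:3}
Let the start be remote for $B_D(D)$. Fix $v^\circ\in\R$ and let $t_1\in[-1,0]$. There is a control on $[-\sqrt D,t_1]$ such that, with probability tending to $1$, its cost is $O(D^{5/2})$ and
$$
|v-v^\circ|\le D^{-1/5}\;\mbox{ on }[-\sqrt D/2,\,t_1]\,,\qquad y_{t_1}=y_\infty(v^\circ)+o(1)\,,\qquad \xi_{t_1}=-\frac{cD}2+O(D^{3/4})\,.
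$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:1} we may assume $|v|+|\xi|\le\log D$ at time $-\sqrt D$. Take $f=\wh v\,'-\sqrt D\,(v-\wh v)$ with the following target $\wh v$. It starts at the current value of $v$ and moves linearly to $-D^{3/4}$ in unit time. It stays there until $q$ reaches $-cD/2$. Then it moves linearly to $v^\circ$ in unit time and stays there.

The difference $v-\wh v$ is an Ornstein--Uhlenbeck process with rate $\sqrt D$, so it is bounded by $D^{-1/5}$ with probability tending to $1$. On this event the waiting time is $O(D^{1/4})$ by (\ref{charge}), and afterwards $q$ changes by $O(D^{3/4})$. Throughout, $\theta=O(D)$ by (\ref{control}). The assertion on $y$ follows from $\al_j+\beta_j\ge\rho$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hidden state at the end of a burst}\label{sec:burst}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{prop:2}
There are numbers $b_D>0$ and $\eta_D\to0$ such that for large $D$ and every remote start
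$$
P(B_D(t_0))\ge b_D\,,\qquad P\Big(\,|v_{t_0}|+\Big|\xi_{t_0}-\frac{cD}2\Big|>\eta_DD\;\Big|\;B_D(t_0)\Big)\;\le\;\eta_D\,.
$$
\end{prop}

We take $t_0=D$ and write $B=B_D(D)$. For both rules the burst forces $\xi_t\approx\xi_0+ct$. The identity
\begin{equation}\label{parabola}
\int_0^D(\xi_0+ct)^2dt\;=\;D^3\Big[\Big(\frac{\xi_0}D+\frac c2\Big)^2+\frac{c^2}{12}\Big]
\end{equation}
then shows that the most likely value of $\xi_0$ is $-cD/2$.

\subsection{Proof of Proposition \ref{prop:2} for the gating rule}

Write $I_k$ for the intervals of Definition \ref{def:2} and $\vep\sim D^{-3/2}$ for their length. Put $z=m-h$. Its time derivative is
$$
w\;=\;\vph(v,m,h)\;:=\;\al_m(v)(1-m)-\beta_m(v)\,m-\al_h(v)(1-h)+\beta_h(v)\,h\,,
$$
and $\partial_v\vph>0$ by (\ref{rates}).

1) {\em The motion on $\{z=w=0\}$.} For $\mu\in[0,1]$ the function $\vph(\cdot,\mu,\mu)$ has a unique zero $\psi(\mu)$. The function $\psi$ is smooth and $\psi(\mu^*)=v^*$. When $m=h=\mu$ and $v=\psi(\mu)$, both $m$ and $h$ move with speed
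$$
\Phi(\mu)\;=\;(\al_m+\beta_m)(v)\,(m_\infty(v)-\mu)\;=\;(\al_h+\beta_h)(v)\,(h_\infty(v)-\mu)\,.
$$
For every $v$, the number $\mu^*$ lies between $m_\infty(v)$ and $h_\infty(v)$. Using the appropriate one of the two expressions we get
\begin{equation}\label{zerodyn}
(\mu-\mu^*)\,\Phi(\mu)\;\le\;-\rho\,(\mu-\mu^*)^2\,.
\end{equation}

2) {\em Lower bound.} We show that
\begin{equation}\label{lower}
P(B)\;\ge\;\exp\Big(-\frac{c^2D^3}{24\,\si^2}-o(D^3)\Big)\,.
\end{equation}
Up to time $-1$ use Lemma \ref{lem:3} with $v^\circ=v^*$, so that $z_{-1}$ and $w_{-1}$ are $o(1)$. Let $\chi$ be smooth, equal to $1$ near $-1$ and to $0$ on $[0,\infty)$, and put
$$
\wh z(t)=\chi(t)\,\big(z_{-1}+(t+1)\,w_{-1}\big)+(1-\chi(t))\,D^{-0.7}\vep\,\sin(4\pi t/\vep)\,.
$$
Since $\partial_v\vph>0$, we can choose the drift $f$ of $v$ on $[-1,D]$ in such a way that $e=z-\wh z$ satisfies
$$
de'\;=\;-\big(2\vep^{-1}e'+\vep^{-2}e\big)\,dt+\si\,\partial_v\vph\;dW\,,\qquad e(-1)=e'(-1)=0\,.
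$$
We do this until $(v,m,h)$ leaves a fixed compact neighbourhood of $(v^*,\mu^*,\mu^*)$.

Up to that time $\partial_v\vph$ is bounded. So with probability tending to $1$, the martingale term oscillates by at most $D^{-0.72}$ on every interval of length $\vep$. The function $e$ is the convolution of its increments with $t\,e^{-t/\vep}$, and integration by parts gives $|e|/\vep+|e'|\le CD^{-0.72}$. Thus $z$ and $w$ are $o(1)$, uniformly in time. It follows that $v=\psi(m)+o(1)$ and $dm/dt=\Phi(m)+o(1)$. By (\ref{zerodyn}) we have $m=\mu^*+o(1)$, and the neighbourhood is never left.

Therefore $F=c+o(1)$ and $\xi_t=c(t-D/2)+o(D)$. As $f=O(D^{0.8})$, the total cost is $c^2D^3/(12\si^2)+o(D^3)$ by (\ref{control}). Inside each $I_k$ the function $z$ is negative on an interval of length $\vep/8>\delta$, and positive at a later time. So $I_k$ contains a spike, and Lemma \ref{lem:2} gives (\ref{lower}).

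3) {\em Oscillations of $v$.} Let $o_k$ be the oscillation of $v$ on the union of $I_k$ and its neighbours in $[0,D]$. By (\ref{sde}) and the Cauchy--Schwarz inequality,
$$
\sum_ko_k^2\;\le\;C\sum_k{\rm osc}(W,I_k)^2+C\vep\int_0^D(1+v^2+\xi^2)\,dt\,.
$$
The variables ${\rm osc}(W,I_k)^2/\vep$ are i.i.d.\ with an exponential moment, and there are $o(D^3)$ of them. Use Lemma \ref{lem:1} for the integral. Outside an event of probability at most $e^{-c^2D^3/\si^2}$ we obtain $\int_0^D\xi^2\le CD^3$ and $\sum o_k^2\le C\vep D^3$. The last inequality implies
\begin{equation}\label{osc}
\max_ko_k\le CD^{3/4}\,,\qquad \vep\sum_ko_k\le C\sqrt D\,.
\end{equation}

4) {\em The burst clamps the neuron.} Assume $B$ and (\ref{osc}). Let $I_k$ be neither the first nor the last interval, and take spikes $\tau\in I_{k-1}$ and $\wt\tau\in I_{k+1}$. At time $\tau$ we have $z=0$ and $w\ge0$, hence $v\ge\psi(m)$. The function $z$ takes positive values in $(\tau,\wt\tau)$ and vanishes at $\wt\tau$. So at some time in $(\tau,\wt\tau]$ we have $z=0$ and $w\le0$, hence $v\le\psi(m)$. As $\psi$ is bounded, $|v|\le C+o_k$ on $I_{k-1}\cup I_k\cup I_{k+1}$.

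The rates $\beta_m$ and $\al_h$ may be exponentially large in $o_k$. However, $z_\tau=z_{\wt\tau}$ gives
$$
\int_\tau^{\wt\tau}\big[\beta_m\,m+\al_h(1-h)\big]\,dt\;=\;\int_\tau^{\wt\tau}\big[\al_m(1-m)+\beta_h\,h\big]\,dt\;\le\;C\vep(1+o_k)\,.
$$
So the variations of $m$ and $h$ on $[\tau,\wt\tau]$ are at most $C\vep(1+o_k)=o(1)$. In particular $m+(1-h)\ge1/2$ there. Since $\beta_n\le C+C\min(\beta_m,\al_h)$, the variation of $n$ is also at most $C\vep(1+o_k)$. It follows that
\begin{equation}\label{nearclamp}
|v-\psi(m)|+|m-h|\;\le\;C(o_k+\vep)\quad\mbox{on }I_k\,.
\end{equation}
Now write
$$
\frac{dm}{dt}=\Phi(m)+e_m\,,\qquad \frac{dn}{dt}=\al_n(\psi(m))(1-n)-\beta_n(\psi(m))\,n+e_n\,.
$$
Then $\int_{I_k}(|e_m|+|e_n|)\le C\vep(o_k+\vep)$. This follows from (\ref{nearclamp}) if $o_k\le1$, and from the bound on the variations if $o_k>1$. By (\ref{osc}), the sum of these errors over $k$ is $O(\sqrt D)$.

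Hence (\ref{zerodyn}) yields $\int_0^D|m-\mu^*|=O(\sqrt D)$. The same bound follows for $|n-n_\infty(v^*)|$, and by (\ref{nearclamp}) for $|h-\mu^*|$ and $|v-v^*|$. The first and last interval contribute $O(\vep D^{3/4})$. Since $F$ is affine in $v$ with bounded slope, $\int_0^D|F-c|=O(\sqrt D)$. By (\ref{charge}) and (\ref{osc}),
$$
|v_t|+|\xi_t-\xi_0-ct|\;\le\;CD^{3/4}\,,\qquad 0\le t\le D\,.
$$

5) Fix $\eta>0$. By 3), 4), (\ref{parabola}) and (\ref{ld}),
$$
P\Big(B\cap\Big\{\Big|\xi_0+\frac{cD}2\Big|>\eta D\Big\}\Big)\;\le\;\exp\Big(-\Big(\frac{c^2}{12}+\eta^2\Big)\frac{D^3}{2\si^2}+o(D^3)\Big)+e^{-c^2D^3/\si^2}\,.
$$
Both terms are $o(P(B))$ by (\ref{lower}). Together with 4) this proves the proposition.\hfill$\bullet$

\subsection{Proof of Proposition \ref{prop:2} for the voltage rule}

Put $\vep=D^{-4}$ and $N=D^5$, and let $\tau$ be the first spike after $-1/D$. We call {\em loop} the path of $v$ between two successive spikes. Let $\nu$ be the end of the $N$-th loop after $\tau$. Let $\Gamma$ be the event that all these loops have length in $[\vep(1-D^{-2}),\vep]$. Then $B=\{\tau<0\}\cap\Gamma$, and $\nu\in(D-2/D,D)$ on $B$.

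We condition on the past of $\tau$ and compare with the law $P^0$ under which $(v_{\tau+s}-b)/\si$ is a Brownian motion. Under $P^0$, $y$ and $\xi$ are obtained from $v$ through the first two equations of (\ref{sde}).

1) {\em Brownian loops.} Under $P^0$ the loops are i.i.d., and they remain so given $\Gamma$. Write $P^0(\Gamma)=\pi_D^N$. Let $\Lambda$ be the function on $[0,1]$ which goes at constant speed from $b$ to $a$ and back. Fix a small $\eta>0$. Call a loop {\em regular} if, at time $s$ after its start, it is within $\eta$ of $\Lambda(s/\vep)$, for all $s$ up to its end.

Among all paths on $[0,1]$ which start at $b$, visit $(-\infty,a]$ and return to $b$, the path $\Lambda$ is the unique minimizer of $\int_0^1(f')^2/(2\si^2)$. The minimum is $I=2(b-a)^2/\si^2$. By Schilder's theorem (\cite{DZ}, Theorem 5.2.3), a loop has length at most $\vep$ and is irregular with probability at most $e^{-(I+\kappa)/\vep}$, for some $\kappa=\kappa(\eta)>0$ and large $D$.

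For $\delta=0$ the length of a loop is the first passage time of $\si W$ at $2(b-a)$, and its explicit density gives $\vep\log\pi_D\to-I$. The same holds for $\delta\le D^{-5}$, since regular loops are not affected by such a dead time.

Let $X_i$ be the maximum of $|v-b|$ on the $i$-th loop. By the reflection principle there is $x_0>b-a+1$ such that $P^0(X_i\ge x\mid\Gamma)\le\exp(-x^2/(4\si^2\vep))$ for $x\ge x_0$. Put $U_i=X_i^2\,1_{\{X_i>x_0\}}$. For any fixed $C$, after decreasing $\kappa$,
\begin{equation}\label{irregular}
E^0\big(e^{CD\,U_i}\,1_{\{\text{loop $i$ is irregular}\}}\mid\Gamma\big)\le e^{-\kappa D^4}\,,\qquad E^0\big(e^{CD\,U_i}\mid\Gamma\big)\le1+e^{-\kappa D^4}\,.
\end{equation}

2) {\em The density.} Put $f=S-\xi-F(v,y)$. On $\Gamma$ and up to time $\nu$, Girsanov's theorem (\cite{LS}, Chapter 7) gives
$$
\frac{dP}{dP^0}\;=\;\exp\Big(\frac1{\si^2}\int_\tau^\nu f\,dv-\frac1{2\si^2}\int_\tau^\nu f^2dt\Big)\,.
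$$
We have $f=f_0+f_1\,(v-b)$, where $f_0=S-q-b-F(b,y)$ and $f_1=-1-G(y)$ are of finite variation. As $v=b$ at $\tau$ and at $\nu$, It\^o's formula gives
$$
\int f\,dv\;=\;-\int(v-b)\,df_0-\frac12\int(v-b)^2df_1-\frac{\si^2}2\int f_1\,dt\,.
$$
The variation of $y$ on the $i$-th loop is at most $C\vep$ if $X_i\le x_0$. In any case it is at most $C(1+\vep X_i)$. Indeed, the variation of $y^j$ is at most $1$ plus twice its variation in the direction away from $y^-$, and Assumption \ref{ass:1} b) applies. The variation of $S$ is at most $M$ on each loop and $O(D)$ in total. Hence on $\Gamma$
$$
\Big|\int_\tau^\nu f\,dv\Big|\;\le\;CD+C\sum_iU_i\,(1+\vep X_i)\,.
$$
By Lemma \ref{lem:1}, $P(\sup_{[-1,D]}|v|>D^5)\le e^{-D^{10}/C}$, whereas $\pi_D^N\ge e^{-CD^9}$. So we may restrict to $\vep X_i\le2D$. Then (\ref{irregular}) and the independence of the loops give
\begin{equation}\label{allregular}
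P\big(B\cap\{\mbox{some loop is irregular}\}\big)\;\le\;\pi_D^N\,e^{-\kappa D^4/2}\,.
\end{equation}

3) {\em Regular loops.} On a regular loop of length $\ell$, the increment of $y^j$ is
$$
\ell\,[\,\bar\al_j(1-y^j)-\bar\beta_jy^j+O(\eta)\,]\,,
$$
and the increment of $q$ is $\ell\,[F(\frac{a+b}2,y)+O(\eta)]$. If all loops are regular, then $y_t=\bar y+O(\eta+e^{-\rho t})$ on $[\tau,\nu]$, and therefore
$$
\xi_t=\xi_\tau+ct+O(\eta D)\,,\qquad f=-\xi+O(1)\,,\qquad \int_\tau^\nu f\,dv=O(D)\,.
$$
Let $\eta'$ be large compared with $\eta$. By (\ref{parabola}), the event that $B$ occurs, all loops are regular and $|\xi_\tau+cD/2|>\eta'D$ has probability at most
\begin{equation}\label{upperV}
\pi_D^N\,\exp\Big(-\frac{D^3}{2\si^2}\Big(\sqrt{c^2/12+\eta'^{\,2}}-C\eta\Big)^2+CD\Big)\,.
\end{equation}

4) {\em Lower bound.} Apply Lemma \ref{lem:3} with $v^\circ=a-1$ and $t_1=-1/D$. Then give $v$ the constant drift which takes it to $b+1$ in time $1/(2D)$. By Lemma \ref{lem:2}, with probability at least $e^{-o(D^3)}$ we have $\tau<0$ and $\xi_\tau=-cD/2+O(D^{3/4})$. Given $\Gamma$, all loops are regular with $P^0$-probability tending to $1$. Hence by 2) and 3)
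$$
P(B)\;\ge\;\pi_D^N\,\exp\Big(-\frac{D^3}{2\si^2}\Big(\sqrt{c^2/12}+C\eta\Big)^2-o(D^3)\Big)\,.
$$
Given $\eta'$, choose $\eta$ so small that (\ref{upperV}) is $o(P(B))$. So is (\ref{allregular}). Thus, given $B$, we have $v_\nu=b$ and $\xi_\nu/D\to c/2$ in probability. The event $B$ is determined at time $\nu$. In the remaining time, which is at most $2/D$, the variables $v$ and $\xi$ change by $o(D)$ in probability.\hfill$\bullet$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The first spike after a burst}\label{sec:after}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the process starts at time $-u=-g^{-1}\log(D/L)$, from a state with
\begin{equation}\label{release}
|v_{-u}|+|\xi_{-u}-cD/2|\;\le\;\eta_DD\,,
\end{equation}
where $\eta_D\to0$. Put $H=H(0)$ and
$$
A=\frac{cL}{2(1-g)}\,,\qquad A_s=Ae^{-gs}\,,\qquad Y_s=\si\int_{-u}^sK(s-s')\,dW_{s'}\,,\qquad -u\le s\le0\,.
$$
The variance of $Y_s$ is at most $\bs^2$, and tends to $\bs^2$ for fixed $s$.

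We always let $D\to\infty$ first and $A\to\infty$ afterwards. The symbol $o_D(1)$ refers to the first limit, and $o(1)$, $o(A)$ to the iterated one. An event is {\em negligible} if for some $\kappa>0$ and all large $A$, the $\limsup$ in $D$ of its probability is at most $\exp(-(1+\kappa)A^2/(2\bs^2))$. We use Borell's inequality (\cite{AT}, Theorem 2.1.1): the supremum of a bounded centred Gaussian process with variances at most $V$ exceeds its mean by $x$ with probability at most $e^{-x^2/(2V)}$.

\begin{prop}\label{prop:3}
Let $P$ and $\wt P$ correspond to signals $S,\wt S\in\cals_M$ and to any two starting points which satisfy (\ref{release}). Then
$$
\log P(H)=-(1+o(1))\,\frac{A^2}{2\bs^2}\,,\qquad \log\frac{\wt P(H)}{P(H)}=\frac A{\bs^2}\,\big(r^{\wt S}(0)-r^S(0)\big)+o(A)\,.
$$
\end{prop}

The voltage gated channels may contribute terms much larger than $A$ to $\log P(H)$. We shall not compute them. They cancel in the ratio because of a coupling in which both neurons end up with the same voltage.

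\subsection{The passive phase}

Put $\xi^0_s=\si\int_{-u}^se^{-(s-s')}dW_{s'}$ and
\begin{equation}\label{good}
\Omega_0\;=\;\big\{\,|Y_s|+|\xi_s^0|<C_1A\,(1+|s|)\;\mbox{ for all }s\in[-u,0]\,\big\}\,.
\end{equation}
By Borell's inequality on unit intervals we can fix $C_1$ such that $P(\Omega_0^c)\le e^{-A^2/\bs^2}$ for $A\ge1$. Fix $R_0\ge1$ such that $C_1A(1+|s|)\le A_s/8$ for $s\le-R_0$. Fix $s_1>1$ with $e^{-(1-g)(s_1-1)}\le1/8$, and put $s_0=-u+s_1$. For $0<\eta\le1/4$ let
$$
T_\eta\;=\;\inf\{s\ge s_0:\;v_s\ge-\eta A_s\}\wedge0\,.
$$

\begin{lem}\label{lem:4}
There is a constant $C$ such that, for all fixed $\eta$ and $R\ge R_0$, all large $A$ and then all large $D$, the following holds on $\Omega_0$.\\
a) $|v_s|+|\xi_s|\le CA_s$ on $[-u,0]$.\\
b) $|y_s-y^-|\le C\exp(-\eta A_s/C_0)$ on $[s_0,T_\eta]$.\\
c) $v_s\le-A_s/2$ on $[s_0,-R_0]$, so that $T_\eta>-R_0$.\\
d) $|v_s+A_s-Y_s|\le C$ on $[-R,T_\eta]$.
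\end{lem}

\begin{proof}
1) We have $\xi_s=\xi_{-u}e^{-(s+u)}+\xi^0_s+O(1)$ and $\xi_{-u}=(1-g+o_D(1))A_{-u}$. So a) follows from (\ref{charge}). Let $J=\sum_iG_i(y)(v-E_i)$ be the voltage gated current. By a) and Assumption \ref{ass:1}, $|J_s|\le CA_s|y_s-y^-|$.

2) On $[-u,s_0]$ we have $\xi_s=\frac{cD}2e^{-(s+u)}+o_D(1)D$. Then (\ref{charge}) gives, uniformly on this interval,
$$
v_s\;=\;-\frac{cD}2\int_{-u}^s\exp\Big(-\int_{s'}^sG(y)\Big)\,e^{-(s'+u)}\,ds'+o_D(1)\,D\,.
$$
Thus for every $\gamma>0$, $v\to-\infty$ uniformly on $[-u+\gamma,s_0]$. By Assumption \ref{ass:1} b), $y\to y^-$ uniformly on $[-u+2\gamma,s_0]$. Hence $\int_{-u}^{s_0}|J|=o_D(1)D$, and we may replace $G(y)$ by $g$ in the last display. This shows $v_s\le-A_s/2$ on $[s_0-1,s_0]$.

3) On $[s_0-1,T_\eta]$, Assumption \ref{ass:1} b) shows that the distance $\Delta$ between $y^j$ and the $j$-th coordinate of $y^-$ satisfies $\Delta'\le C_0-\exp(\eta A_s/C_0)\,\Delta$. Since $A_s$ decreases, this gives b). Consequently $\int_{s_0}^{T_\eta}|J|\le1$ for large $A$.

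4) Variation of constants in $dv=d\xi-g\,v\,dt+(gE_0-J)\,dt$ gives
$$
v_s=v_{-u}e^{-g(s+u)}-\xi_{-u}\frac{e^{-g(s+u)}-e^{-(s+u)}}{1-g}+Y_s+O(1)-\int_{-u}^se^{-g(s-s')}J_{s'}\,ds'\,.
$$
By (\ref{release}), 2) and 3), we get for $s_0\le s\le T_\eta$
$$
v_s\;=\;-A_s\big(1-e^{-(1-g)(s+u)}+o_D(1)\big)+Y_s+O(1)\,.
$$
This yields c), by the choice of $s_1$ and $R_0$, and it yields d).
\end{proof}

Let $H'$ be the event that $v_s\ge b$ (voltage rule), or $m_s>h_s$ (gating rule), for some $s\in(-R_0,0)$. On $\Omega_0$, Lemma \ref{lem:4} shows that $v<a$, respectively $m<h$, throughout $[s_0,T_\eta]$. Hence
\begin{equation}\label{HH'}
H\cap\Omega_0\;=\;H'\cap\Omega_0\;\subset\;\{T_\eta<0\}\,.
\end{equation}

\subsection{Large deviations}

\begin{lem}\label{lem:5}
a) $\log P(H)=-(1+o(1))A^2/(2\bs^2)$.\\
b) Fix $R,\eta'>0$. Uniformly over measurable functions $k:[-R,0]\to[-1,1]$, the event
$$
H\cap\Big\{\Big|\int_{-R}^0k\,dW-\frac{A\si}{\bs^2}\int_{-R}^0k(s)K(-s)\,ds\Big|>\eta'A\Big\}
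$$
is negligible.
\end{lem}

\begin{proof}
1) We first show that $H\cap\{|Y_0-A|>\eta_1A\}$ is negligible for every $\eta_1>0$. The event $\{Y_0>(1+\eta_1)A\}$ is negligible. The variance of $Y_s-Y_0$ is $O(|s|)$, so we can choose $\gamma>0$ such that $\{\sup_{[-\gamma,0]}|Y_s-Y_0|>\eta_1A/2\}$ is negligible. Then choose $\eta<\eta_1/4$ with $(1-2\eta)e^{g\gamma}>1$.

On $H\cap\Omega_0$ we have $Y_{T_\eta}\ge(1-2\eta)A_{T_\eta}$, by (\ref{HH'}) and Lemma \ref{lem:4} d). If $T_\eta\le-\gamma$, then $\sup_{[-R_0,0]}Y\ge(1-2\eta)e^{g\gamma}A$, which is negligible. If $T_\eta>-\gamma$, then $Y_0\ge(1-\eta_1)A$ outside a negligible event. This proves the claim, and with it the upper bound in a).

2) Write $\int k\,dW=\lambda Y_0+Y^\perp$, where $Y^\perp$ is Gaussian, independent of $Y_0$, and has variance at most $R$. Here $\lambda=\si\bs^{-2}\int_{-R}^0k(s)K(-s)ds+o_D(1)$. The event $\{Y_0\ge(1-\eta_1)A,\;|Y^\perp|>\eta'A/2\}$ has probability at most
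$$
2\exp\Big(-\frac{(1-\eta_1)^2A^2}{2\bs^2}-\frac{\eta'^{\,2}A^2}{8R}\Big)\,,
$$
so it is negligible for small $\eta_1$. Together with 1) this gives b).

3) For the lower bound in a), fix a small $\gamma>0$ and take $\eta=\gamma$. On $\Omega_0\cap\{Y_{-\gamma}\ge A_{-\gamma}\}$, Lemma \ref{lem:4} gives $-R_0<T_\gamma\le-\gamma$ and $|\xi_{T_\gamma}|\le CA$. So these two properties hold with probability at least $\exp(-(e^{2g\gamma}+o(1))A^2/(2\bs^2))$. They imply $|v_{T_\gamma}|\le C\gamma A$.

From time $T_\gamma$ on, give $v$ the constant drift which takes it to $\gamma A$ in time $\gamma/2$, and then drift $0$ for another time $\gamma/2$. With probability tending to $1$, the cost is at most $C\gamma A^2$ and $v\ge\gamma A/2$ during the second interval. Then $H'$ occurs for large $A$. This is clear for the voltage rule. For the gating rule, (\ref{rates}) shows that at the end $m=1-o(1)$ and $h\le e^{-\gamma/2}+o(1)$. Now apply Lemma \ref{lem:2}, the strong Markov property and (\ref{HH'}), and let $\gamma\to0$.
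\end{proof}

\subsection{Proof of Proposition \ref{prop:3}}

By Lemma \ref{lem:5} a) and symmetry, it remains to bound $\wt P(H)/P(H)$ from below. Fix $R\ge R_0+3$.

1) {\em The coupling.} Let $(v,y,\xi)$ and $(\wt v,\wt y,\wt\xi)$ be the two processes, driven by the same $W$ up to time $-R$. On $\Omega_0$, the differences $\wt v-v$ and $\wt\xi-\xi$ at time $-R$ are bounded by a constant which does not depend on $A$ or $R$. This follows from Lemma \ref{lem:4} d) and from the equation for $\xi$.

Let $d(s)$ be the continuous, piecewise linear function which equals $\wt v_{-R}-v_{-R}$ at $-R$, equals $1$ on $[-R+1,-R+2]$, and vanishes on $[-R+3,0]$. We continue the second process by putting $\wt v=v+d$, and define $\wt y$ and $\wt\xi$ by the first two equations of (\ref{sde}). Then $e=\wt\xi-\xi$ satisfies $e'=d\,'+g\,d+\wt J-J$. So the second process solves (\ref{sde}) with signal $\wt S$ and noise $dW+\theta\,ds$, where
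$$
\si\,\theta\;=\;S-\wt S+e+e'\,.
$$
From the first time on at which the inequality in (\ref{good}) fails, we put $\theta=0$ instead and let the second process follow (\ref{sde}).

Before that time, $|y-y^-|+|\wt y-y^-|\le Ce^{-A/C}$ on $[-R,-R+3]$, as in Lemma \ref{lem:4} b). On $[-R+3,0]$ the voltages agree, so the differences $|\wt y^j-y^j|$ decrease. Since $|v|\le CAe^{gR}$, we get $|\wt J-J|\le A^{-2}$ on $[-R,0]$ for large $A$. Therefore
\begin{equation}\label{shift}
\si\,\theta\;=\;S-\wt S+e_\infty+k+\theta_1\,,\qquad |\theta_1|\le1/A\,.
\end{equation}
Here $e_\infty$ is constant in time, and $k$ is a linear combination of two fixed bounded functions supported in $[-R,-R+3]$. Both $e_\infty$ and the coefficients of $k$ are random, but bounded by $C$. The process $\theta_1$ is adapted. In particular $\theta$ is bounded, and by Girsanov's theorem
\begin{equation}\label{girsanov}
\wt P(H')\;=\;E\big(\mathcal L\;1_{\{(\wt v,\wt y)\in H'\}}\big)\,,\qquad \mathcal L=\exp\Big(-\int_{-R}^0\theta\,dW-\frac12\int_{-R}^0\theta^2ds\Big)\,.
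\end{equation}

2) {\em On $\Omega_0$, if the first process belongs to $H'$, so does the second.} For the voltage rule this is clear, as $\wt v=v$ on $[-R_0,0]$. For the gating rule, $\Delta=\wt m-m$ satisfies
$$
\Delta'\;=\;\big(\al_m(\wt v)-\al_m(v)\big)(1-m)+\big(\beta_m(v)-\beta_m(\wt v)\big)\,m-(\al_m+\beta_m)(\wt v)\,\Delta\,.
$$
On $[-R+1,-R+2]$ we have $\wt v=v+1$ and $A/2\le-v\le C_RA$, with a constant $C_R$ depending on $R$. By (\ref{rates}), the first two terms on the right then add up to at least $e^{-C_RA}$, and $e^{A/C}\le(\al_m+\beta_m)(\wt v)\le e^{C_RA}$. Hence for large $A$
$$
\Delta(-R+2)\;\ge\;\tfrac12\,e^{-2C_RA}-\exp(-e^{A/C})\;>\;0\,.
$$
Afterwards $\wt v\ge v$, so the first two terms stay nonnegative and $\Delta$ stays positive. The same argument applies to $h-\wt h$, since $\al_h$ decreases and $\beta_h$ increases. Thus $\wt m-\wt h\ge m-h$ on $[-R_0,0]$.

3) {\em The likelihood ratio on $H$.} Fix $\eta'>0$. The event $\{|\int\theta_1dW|>\eta'A\}$ is negligible, by the exponential martingale inequality. Apply Lemma \ref{lem:5} b) to $S-\wt S$, to the constant $1$, and to the two functions which span $k$. Note that $|K(s)|\le Ce^{-gs}$, and that $\int_0^RK=O(e^{-gR})$ because $\int_0^\infty K=0$. So the terms $e_\infty$ and $k$ in (\ref{shift}) contribute little. On $H\cap\Omega_0$, outside a negligible event,
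$$
\log\mathcal L\;\ge\;\frac A{\bs^2}\,\big(r^{\wt S}(0)-r^S(0)\big)-C\,(e^{-gR}+\eta')\,A-CR\,.
$$
By Lemma \ref{lem:5} a), negligible events have probability $o(e^{-CA}P(H))$ for every $C$. Hence (\ref{HH'}), (\ref{girsanov}) and 2) give
$$
\log\frac{\wt P(H)}{P(H)}\;\ge\;\frac A{\bs^2}\,\big(r^{\wt S}(0)-r^S(0)\big)-C\,(e^{-gR}+\eta')\,A-o(A)\,.
$$
The constant $C$ does not depend on $R$ or $\eta'$. Let $\eta'\to0$ and $R\to\infty$.\hfill$\bullet$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}{\bf of Theorem \ref{theo:2}}\quad
Shift the two signals so that $t=\wt t=0$, and use the Markov property at time $-u$. By Proposition \ref{prop:2}, $p^S(0)$ differs by at most $\eta_D$ from an average of the probabilities $P(H)$ over starting points which satisfy (\ref{release}). For fixed large $A$ these probabilities stay bounded away from $0$ as $D\to\infty$. So both assertions of Proposition \ref{prop:3} hold for $p=p^S(0)$ and $\wt p=p^{\wt S}(0)$. Thus
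$$
Z(\wt p)-Z(p)\;=\;\frac{2\log(\wt p/p)}{\sqrt{-2\log p}+\sqrt{-2\log\wt p}}\;=\;\frac{r^{\wt S}(0)-r^S(0)}{\bs}+o(1)\,,
$$
which is (\ref{decoding}).
\end{proof}

The passage to a single spike train uses the next lemma, in which $u$ may be arbitrary.

\begin{lem}\label{lem:6}
Fix a large $D$, a number $u>0$, a dead time $\delta\le D^{-5}$, and times $t_k$ with $\inf_k(t_{k+1}-t_k)>0$. Suppose that $P(H(t_k)\mid B(t_k))\in[p_-,p_+]$ for all large $k$ and all remote starts. Then for every starting point, almost surely, all limit points of
$$
\sum_{k\le N}1_{B(t_k)\cap H(t_k)}\;\Big/\;\sum_{k\le N}1_{B(t_k)}
$$
belong to $[p_-,p_+]$.
\end{lem}

\begin{proof}
Fix $R>0$, put $\ell=u+2D+g^{-1}\log(1+R)$, and let $s_k=t_k-\ell$. Call $k$ good if $|v_{s_k}|+|\xi_{s_k}|\le R$. The sums in (\ref{apriori}), taken at the times $s_k$, have bounded means and exponentially decaying covariances. They therefore satisfy the strong law of large numbers. So the indices which are not good have upper density at most $C/R$, almost surely.

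Let $\Gamma_k$ be either $B(t_k)$ or $B(t_k)\cap H(t_k)$, and let $(\mathcal F_t)$ be the filtration of $W$. The sequence $1_{\Gamma_k}-P(\Gamma_k\mid\mathcal F_{s_k})$ splits into finitely many bounded martingale difference sequences. Hence its averages tend to $0$ almost surely.

For good $k$ the state at time $s_k$ is a remote start. Then $P(B(t_k)\mid\mathcal F_{s_k})\ge b_D$, and for large $k$ the ratio of the two conditional probabilities lies in $[p_-,p_+]$. So all limit points are within $O(1/(Rb_D))$ of this interval. Let $R\to\infty$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:4}}\quad
Apply Lemma \ref{lem:6} to the sequences $t+kT$ and $kT$, each time with the smallest possible interval $[p_-,p_+]$. Along each sequence $r^S$ is constant. By Theorem \ref{theo:2}, inequality (\ref{decoding}) holds for any pair of points from the two intervals. Both assertions follow.
\end{proof}

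\begin{proof}{\bf of Theorem \ref{theo:1}}\quad
1) Let $g=\wt g$. Then the events $B(t)$ and $H(t)$ are the same sets of spike trains for both neurons. The functions $f=r^S/\bs$ and $\wt f=r^{\wt S}/\wt{\bs}$ are bounded, and $f-\wt f$ has no limit. So we can choose two sequences $t_k$ and $t_k'$, with gaps at least $1$, along which $f$ and $\wt f$ converge, and such that
$$
\lim_k\,\big(f(t_k)-f(t_k')\big)\;\ne\;\lim_k\,\big(\wt f(t_k)-\wt f(t_k')\big)\,.
$$
Let $\wh p_N$ and $\wh p_N'$ be the empirical ratios of Lemma \ref{lem:6} along the two sequences, and let $\eta>0$. By Theorem \ref{theo:2} and Lemma \ref{lem:6} we can fix $L$ and $D$ such that the following holds almost surely, for every $\delta\le D^{-5}$. All limit points of $Z(\wh p_N)-Z(\wh p_N')$ are within $2\eta$ of the left side for the first neuron, and within $2\eta$ of the right side for the second. For small $\eta$ these two events are disjoint.

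2) Let $g<\wt g$, say. Use $u=\wt g^{\,-1}\log(D/L)$ for both neurons, with a fixed large $L$. For the second neuron, $P(H(t)\mid B(t))$ stays bounded away from $0$ as $D\to\infty$, by Propositions \ref{prop:2} and \ref{prop:3}.

For the first neuron, apply Lemma \ref{lem:4} with an arbitrarily large $A$. Counted from the end of the burst, the interval $[s_0,-R_0]$ extends to the time $g^{-1}\log D$ minus a constant. For large $D$ it thus contains the window $(u/2,u)$, and on $\Omega_0$ it contains no spike. So $P(H(t)\mid B(t))\to0$, uniformly. Lemma \ref{lem:6} again separates the two laws.

3) If $S$ and $\wt S$ are periodic and $g=\wt g$, then $f-\wt f$ is almost periodic. If it has a limit, it is constant. By (\ref{inversion}), the bounded function $S/\si-\wt S/\wt\si$ then has a constant derivative in the sense of distributions, so it is almost everywhere constant.
\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:1} and Theorem \ref{theo:3}}\quad
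Assumption \ref{ass:1} is read off from (\ref{rates}), with $g=0.3$ and $y^-=(0,0,1)$. The functions $n_\infty$ and $m_\infty$ increase, and $h_\infty$ decreases. Evaluating (\ref{rates}) gives
$$
m_\infty(12)<0.2<h_\infty(12)<0.22\,,\qquad n_\infty(12)>0.5\,,\qquad n_\infty(30)>0.72\,,\qquad h_\infty(30)<0.031\,.
$$
Hence $v^*>12$ and $\mu^*<0.22$. For the gating rule we obtain
$$
c\;\ge\;36\cdot0.5^4\cdot24-120\cdot0.22^4\cdot108\;>\;23\,.
$$
For the voltage rule, $\bar y^j$ is a weighted average of $y^j_\infty$ over $[a,b]$. If $a\ge30$, then
$$
c\;\ge\;36\cdot0.72^4\cdot42-120\cdot0.031\cdot90\;>\;70\,.
$$
This proves Proposition \ref{prop:1}, and Theorem \ref{theo:3} follows from Theorem \ref{theo:1}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} Adler, R., Taylor, J.: Random Fields and Geometry. Springer 2007.
\bibitem{CCCS} Chen, X., Cheng, L., Chadam, J., Saunders, D.: Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. Ann. Appl. Probab. 21 (2011).
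\bibitem{DZ} Dembo, A., Zeitouni, O.: Large Deviations Techniques and Applications. 2nd ed., Springer 1998.
\bibitem{EJ} Ekstr\"om, E., Janson, S.: The inverse first-passage problem and optimal stopping. Ann. Appl. Probab. 26 (2016).
\bibitem{GWW} Greenwood, P., Ward, L., Wefelmeyer, W.: Statistical analysis of stochastic resonance in a simple setting. Phys. Rev. E 60 (1999).
\bibitem{Hol} Holbach, S.: Local asymptotic normality for shape and periodicity of a signal in the drift of a degenerate diffusion with internal variables. Electron. J. Stat. 13 (2019).
\bibitem{H21} H\"opfner, R.: Polynomials under Ornstein-Uhlenbeck noise and an application to inference in stochastic Hodgkin-Huxley systems. Stat. Inference Stoch. Process. 24 (2021), arXiv:2003.13531.
\bibitem{H23} H\"opfner, R.: On the long time behaviour of single stochastic Hodgkin-Huxley neurons with constant signal, and a construction of circuits of interacting neurons showing self-organized rhythmic oscillations. Math. Neurosci. Appl. 3 (2023).
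\bibitem{OU} H\"opfner, R., L\"ocherbach, E., Thieullen, M.: Ergodicity for a stochastic Hodgkin-Huxley model driven by Ornstein-Uhlenbeck type input. Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016).
\bibitem{HLT} H\"opfner, R., L\"ocherbach, E., Thieullen, M.: Ergodicity and limit theorems for degenerate diffusions with time periodic drift. Application to a stochastic Hodgkin-Huxley model. ESAIM Probab. Stat. 20 (2016), arXiv:1503.01648.
\bibitem{IDL} Iolov, A., Ditlevsen, S., Longtin, A.: Fokker-Planck and Fortet equation-based parameter estimation for a leaky integrate-and-fire model with sinusoidal and stochastic forcing. J. Math. Neurosci. 4 (2014).
\bibitem{Izh} Izhikevich, E.: Dynamical Systems in Neuroscience. MIT Press 2007.
\bibitem{Lazar} Lazar, A.: Population encoding with Hodgkin-Huxley neurons. IEEE Trans. Inform. Theory 56 (2010).
\bibitem{LS} Liptser, R., Shiryaev, A.: Statistics of Random Processes I. 2nd ed., Springer 2001.
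\bibitem{MKE} Meng, L., Kramer, M., Eden, U.: A sequential Monte Carlo approach to estimate biophysical neural models from spikes. J. Neural Eng. 8 (2011).
\bibitem{PG} Plesser, H., Gerstner, W.: Noise in integrate-and-fire neurons: from stochastic input to escape rates. Neural Comput. 12 (2000).
\bibitem{Rieke} Rieke, F., Warland, D., de Ruyter van Steveninck, R., Bialek, W.: Spikes: Exploring the Neural Code. MIT Press 1997.
\end{thebibliography}

\end{document}
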